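\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmicx,algpseudocode}
\usepackage{indentfirst,cite}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{algorithm}{section}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
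\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Robust Symplectic Low-Rank Integrators\\ of Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct fixed-rank integrators of every order for dynamical low-rank
approximation that are both symplectic and robust to small singular values.
The construction rests on the fact that the variables $K=YV$ and $L=Y^*U$ of
the basis-update and Galerkin integrator become canonical variables for the
low-rank manifold when their Gram matrices are kept equal. We derive a
regularized differential equation for these variables on a linear space. Its
vector field is globally Lipschitz up to the size of the normal component,
uniformly in the singular values and in the regularization parameter. Applied to
this equation, every Runge--Kutta method, explicit or implicit, is robust with
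its classical order. For Hamiltonian problems, the Gauss methods give
time-reversible symplectic maps of the low-rank manifold that conserve the norm
whenever the equation does. For analytic Hamiltonians, they nearly conserve the
energy over times $\exp(c/(h|\log h|))$, with constants independent of the
singular values. We also obtain robust symplectic integrators of every order for
tree tensor networks, including matrix product states.
\end{abstract}

\medskip
\noindent\textbf{Keywords.}
Dynamical low-rank approximation; symplectic integrator; small singular values;
Runge--Kutta method; backward error analysis; tree tensor network.

\smallskip
\noindent\textbf{MSC 2020.} 65P10, 65L06, 65L20, 65F55, 15A69.

\section{Introduction}
\label{sec:introduction}
Many large evolution problems take the form
\begin{equation}\label{eq:ode}
 \dot A(t)=F(t,A(t)),\qquad t_0\le t\le T,
\end{equation}
with a real or complex $m\times n$ matrix $A(t)$ that stays close to matrices of
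a small rank $r$. Dynamical low-rank approximation \cite{koch2007} replaces $A$
by a curve $Y=USV^*$ on the manifold $\M_r$ of rank-$r$ matrices, determined by
\begin{equation}\label{eq:projected}
 \dot Y=P_r(Y)F(t,Y).
\end{equation}
Here $P_r(Y)$ projects orthogonally onto the tangent space. Its Lipschitz
constant grows like the reciprocal of the smallest singular value of $S$, so
standard integrators for $U,S,V$ can require very small steps. A low-rank
integrator is \emph{robust of order $p$} if
\begin{equation}\label{eq:robust}
 \max_{t_k\le T}\|Y_k-A(t_k)\|\le C(\delta+\eps+h^p),\qquad 0<h\le h_0,
\end{equation}
with $C$ and $h_0$ independent of small singular values. In this bound, $\delta$
is the initial error and $\eps$ is the size of the normal component of $F$.

Projector splitting \cite{lubich2014,kieri2016} and the basis-update and
Galerkin (BUG) integrator \cite{bug2022} are robust of order one. Higher robust
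orders have been reached by projected Runge--Kutta methods \cite{kieri2019} and
by BUG methods that augment the bases and then truncate
\cite{midpoint2024,nobile2026,hauck2026}. Zhang and Hu \cite{zhanghu2026} and
Zhang \cite{zhang2026} recently removed augmentation and truncation from
high-order projector-splitting and BUG methods, respectively. They obtain robust
orders up to four from explicit tableaux that satisfy additional stage
conditions. For tree tensor networks, robust methods of orders one and two are
given in \cite{ttn2021} and \cite{kuschsulz2026}.

Accuracy on bounded time intervals is only one requirement. For Schr\"odinger
equations and other Hamiltonian problems, \eqref{eq:projected} is the
time-dependent variational principle, and its flow is symplectic on $\M_r$
\cite[Chapter~II]{lubich2008}. Robust integrators keep only part of this
structure. For linear Schr\"odinger equations, augmented BUG methods conserve
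norm and energy up to the truncation error
\cite{rankadaptive2022,kuschsulz2026}. Strang projector splitting conserves both
exactly and is time-reversible \cite{haegeman2016}. However, it is not robust of
order two in general \cite{strang2026}, and it is not symplectic
(Remark~\ref{rem:not-symplectic}). The symplectic low-rank and reduced basis
methods of \cite{musharbash2020,pagliantini2021,hesthaven2022} maintain a
symplectic basis and Hamiltonian equations for the coefficients, which is a
different property from symplecticity of the one-step map on $\M_r$. To our
knowledge, no integrator for \eqref{eq:projected}, of any order, has been proved
to be both robust and symplectic.

In this paper, we construct such integrators of every order. We represent
$Y=U\Sigma V^*$ by the pair
\[
 z=(K,L)=(U\Sigma,V\Sigma),\qquad K^*K=L^*L,
\]
and call a pair with equal Gram matrices \emph{balanced}. In these variables the
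symplectic form of $\M_r$ has constant coefficients
(Proposition~\ref{prop:canonical}). We extend \eqref{eq:projected} to an equation
$\dot z=f(t,z)$ on the linear space of all pairs, with a regularization parameter
$\eta>0$. Theorem~\ref{thm:lipschitz} shows that
\begin{equation}\label{eq:intro-lipschitz}
 \|f(t,z)-f(t,z')\|\le C\Bigl(\|z-z'\|
       +\eps\min\Bigl\{1,\frac{\|z-z'\|}{\eta}\Bigr\}\Bigr)
\end{equation}
for all $z,z'$, including rank-deficient pairs. No singular value appears in
this estimate.

Our integrators are ordinary Runge--Kutta methods for this equation. For smooth
$F$, under the normal-component assumption of \cite{zhanghu2026,zhang2026}, every
tableau of classical order $p$ gives the error $O(\delta+\eps+\eta+h^p)$
(Theorem~\ref{thm:global}). The constants and the step-size threshold do not
depend on $\eta$. For a symplectic tableau and $h(1+\eps/\eta)\le c$, the one-step
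map of a Hamiltonian problem is a symplectic diffeomorphism of $\M_r$
(Theorem~\ref{thm:symplectic}). In particular, let $\eps\le1$ and
$\eta=\max\{\eps,h^p\}$. Then the $s$-stage Gauss method satisfies
\eqref{eq:robust} with $p=2s$, and it is symplectic and time-reversible. For an
analytic Hamiltonian $H$ and bounded numerical solutions,
Theorem~\ref{thm:energy} gives
\begin{equation}\label{eq:intro-energy}
 |H(Y_k)-H(Y_0)|\le C(h^p+\eps^2)
 \qquad\text{for}\quad kh\le\exp\Bigl(\frac{c}{h|\log h|}\Bigr),
\end{equation}
again uniformly in the singular values. Applying the construction to each edge
of a tree gives robust symplectic integrators of order $s+1$ for tree tensor
networks (Theorem~\ref{thm:tree}).

Several ingredients have precedents. Integrating on a larger linear space and
passing to a symplectic quotient \cite{marsden1974} is the principle of
collective integrators \cite{mclachlan2014}. The invariant $K^*K-L^*L$ is
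familiar from gradient flows for the different factorization $Y=KL^*$
\cite{arora2018}. Storing the center tensors of a matrix product state at all
sites is used in parallel algorithms \cite{stoudenmire2013}. Regularization of
small singular values is standard in quantum dynamics \cite{beck2000} and is
analyzed for general parametrizations in \cite{feischl2024}. The energy estimate
uses classical backward error analysis \cite{benettin1994,hlw2006}. What makes
these tools work uniformly in the singular values is the particular extension
from balanced to arbitrary pairs introduced below.

\noindent\textbf{Paper organization.}
The equations, their canonical structure, and the basic estimates are derived in
Section~\ref{sec:method}. Section~\ref{sec:error} proves the Lipschitz bound and
robust convergence. Symplecticity and energy conservation are the subject of
Section~\ref{sec:geometry}, and Section~\ref{sec:trees} treats tree tensor
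networks.

\section{The balanced $K$-$L$ equations}
\label{sec:method}
We define the equations and the integrator, identify their canonical structure,
and then prove the estimates on which the analysis rests.

\subsection{The integrator}
Let $\F=\R$ or $\C$ and $1\le r\le\min(m,n)$. We use the inner product
$\langle X,X'\rangle=\Re\tr(X^*X')$, its norm $\|\cdot\|$, and the spectral norm
$\|\cdot\|_2$. The pseudoinverse of $X$ is $X^+$, and $\M_{\le r}$ consists of the
matrices of rank at most $r$. Put $\Z=\F^{m\times r}\times\F^{n\times r}$. For
$z=(K,L)\in\Z$ and $R\in\F^{r\times r}$, write $zR=(KR,LR)$.

For $\eta>0$, let $D_K=(K^*K+\eta^2I)^{1/2}$ and $D_L=(L^*L+\eta^2I)^{1/2}$, and
define the \emph{reconstruction}
\begin{equation}\label{eq:reconstruction}
 \Pi_\eta(z)=K\Gamma L^*,\qquad D_K\Gamma+\Gamma D_L=2I.
\end{equation}
With thin SVDs $K=U_K\diag(\kappa_i)R_K^*$ and $L=U_L\diag(\kappa_j')R_L^*$, the
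limit as $\eta\to0$ is
\begin{equation}\label{eq:pi0}
 \Pi_0(z)=U_K\Bigl[\frac{2\kappa_i\kappa_j'}{\kappa_i+\kappa_j'}
             (R_K^*R_L)_{ij}\Bigr]_{i,j=1}^rU_L^*,
\end{equation}
where $0/0=0$. For unitary $R,R_1,R_2$,
\begin{equation}\label{eq:equivariance}
 \Pi_\eta(R_1KR,R_2LR)=R_1\Pi_\eta(K,L)R_2^*,\qquad
 \Pi_\eta(L,K)=\Pi_\eta(K,L)^*.
\end{equation}

A pair is balanced exactly when $z=(U\Sigma,V\Sigma)R$, where $U,V$ have
orthonormal columns, $\Sigma=\diag(\sigma_1,\ldots,\sigma_r)$ with
$\sigma_1\ge\cdots\ge\sigma_r\ge0$, and $R$ is unitary. In that case
\begin{equation}\label{eq:balanced}
 Y:=\Pi_0(z)=U\Sigma V^*,\qquad
 \Pi_\eta(z)=U\Sigma^2(\Sigma^2+\eta^2I)^{-1/2}V^*.
\end{equation}
Moreover, $KK^*=YY^*$, $LL^*=Y^*Y$, and $L=Y^*K((K^*K)^{1/2})^+$. Hence every
$Y\in\M_{\le r}$ has a balanced representation, unique up to $z\mapsto zR$.

For $G\in\F^{m\times n}$, define the \emph{lift}
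\begin{equation}\label{eq:lift}
 \Lambda_\eta(z)G=\bigl(GL\Gamma^*-K\Omega_K,\ G^*K\Gamma-L\Omega_L\bigr),
\end{equation}
where the skew-Hermitian $r\times r$ matrices $\Omega_K,\Omega_L$ are found from
\begin{equation}\label{eq:sylvester}
 \begin{gathered}
 D_KW+WD_L=K^*GL,\\
 D_K\Omega_K+\Omega_KD_K=W\Gamma^*-\Gamma W^*,\qquad
 D_L\Omega_L+\Omega_LD_L=W^*\Gamma-\Gamma^*W.
 \end{gathered}
\end{equation}
These formulas also apply for $\eta=0$ if $K$ and $L$ have full column rank. The
\emph{balanced $K$-$L$ equations} are
\begin{equation}\label{eq:kl}
 \dot z=f(t,z):=\Lambda_\eta(z)F(t,\Pi_\eta(z)).
\end{equation}
They satisfy $f(t,zR)=f(t,z)R$ for unitary $R$. At a full-rank pair
$(U\Sigma,V\Sigma)$ and for $\eta=0$, they read $\dot K=FV-K\Omega_K$ and
$\dot L=F^*U-L\Omega_L$. These are the two basis equations of BUG with an added
rotation of each factor. There is no equation for a core matrix.

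\begin{algorithm}[htbp]
\caption{One step of the balanced Runge--Kutta method.}
\label{alg:rk}
\begin{algorithmic}[1]
\Require $t_k,h,\eta$, a balanced representation $z_k$ of $Y_k$, and an
$s$-stage tableau $(a_{ij},b_i)$ with $c_i=\sum_ja_{ij}$
\State Solve $Z_i=z_k+h\sum_{j=1}^sa_{ij}f(t_k+c_jh,Z_j)$, $1\le i\le s$.
\State $z_{k+1}\gets z_k+h\sum_{i=1}^sb_if(t_k+c_ih,Z_i)$.
\State If $z_{k+1}$ is not balanced, replace it by a balanced representation of
$\Pi_0(z_{k+1})$, using an SVD of the $r\times r$ matrix in \eqref{eq:pi0}.
\Ensure $Y_{k+1}=\Pi_0(z_{k+1})$, represented by $z_{k+1}$.
\end{algorithmic}
\end{algorithm}

Line~3 of Algorithm~\ref{alg:rk} does not change $Y_{k+1}$, and it is never
needed for a symplectic tableau.

\paragraph{Implementation and cost.}
The field $F$ is evaluated only on $\M_{\le r}$, and only through $FL$ and $F^*K$.
The four Sylvester equations are diagonal in the singular bases of $K$ and $L$.
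Apart from these two products, one evaluation of $f$ costs $O((m+n)r^2)$
operations.

\subsection{Canonical structure}
In this subsection, real matrices are regarded as complex ones. Define
\[
 \omega(X,X')=\Im\tr(X^*X'),\qquad
 \omega_\Z(\zeta,\zeta')=\omega(\zeta_K,\zeta_K')-\omega(\zeta_L,\zeta_L')
\]
for matrices $X,X'$ and pairs $\zeta=(\zeta_K,\zeta_L)$, $\zeta'$. The Hamiltonian
vector field of a real function $H$ is $F=-\ii\nabla H$, so that
$\omega(F,\cdot)=dH$. The tangent spaces of $\M_r$ are complex subspaces, and
therefore $\omega$ restricts to a symplectic form on $\M_r$.

The lift is the symplectic adjoint of the derivative of the reconstruction.

\begin{lemma}\label{lem:adjoint}
Let $\eta>0$, or let $\eta=0$ and $K,L$ have full column rank. Then
\begin{equation}\label{eq:adjoint}
 \omega_\Z(\Lambda_\eta(z)G,\zeta)=\omega(G,D\Pi_\eta(z)\zeta)
 \qquad\text{for all }\zeta.
\end{equation}
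Consequently, $(\dot K,\dot L)=\Lambda_\eta(z)G$ satisfies, for Hermitian
$B_1,B_2$,
\begin{gather}
 \dot K^*K+K^*\dot K=\dot L^*L+L^*\dot L,\label{eq:gram}\\
 \langle\dot K,B_1K\rangle+\langle\dot L,B_2L\rangle
 =\langle G,B_1\Pi_\eta(z)+\Pi_\eta(z)B_2\rangle.\label{eq:noether}
\end{gather}
\end{lemma}
\begin{proof}
For $\zeta=(\delta K,0)$, differentiation gives
\[
 D_K\delta\Gamma+\delta\Gamma D_L=-\delta D_K\Gamma,\qquad
 D_K\delta D_K+\delta D_KD_K=\delta K^*K+K^*\delta K.
\]
The Sylvester operators are self-adjoint, $\delta D_K$ is Hermitian, and $\omega$
vanishes on pairs of Hermitian matrices. Hence
\[
 \begin{aligned}
 \omega(G,K\delta\Gamma L^*)&=-\omega(W\Gamma^*,\delta D_K)
 =-\tfrac12\omega(W\Gamma^*-\Gamma W^*,\delta D_K)\\
 &=-\tfrac12\omega(\Omega_K,\delta K^*K+K^*\delta K)
 =-\omega(K\Omega_K,\delta K).
 \end{aligned}
\]
Adding $\omega(G,\delta K\Gamma L^*)=\omega(GL\Gamma^*,\delta K)$ proves
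\eqref{eq:adjoint} for this $\zeta$. Variations of $L$ follow from the second
identity in \eqref{eq:equivariance} and $\omega(G^*,X^*)=-\omega(G,X)$.

By \eqref{eq:equivariance}, $D\Pi_\eta(z)$ annihilates $z\Xi$ for every
skew-Hermitian $\Xi$, and it maps $(\ii B_1K,-\ii B_2L)$ to
$\ii(B_1\Pi_\eta(z)+\Pi_\eta(z)B_2)$. Inserting these directions in
\eqref{eq:adjoint} gives \eqref{eq:gram} and \eqref{eq:noether}.
\end{proof}

Thus $K^*K-L^*L$ is a quadratic invariant of \eqref{eq:kl} for every $F$. If
$F=-\ii\nabla H$, then $f$ is the Hamiltonian vector field of $H\circ\Pi_\eta$ for
the constant form $\omega_\Z$. The next result connects this form with $\M_r$.

\begin{proposition}[Canonical variables]\label{prop:canonical}
On the manifold of balanced pairs of full rank, $Y=\Pi_0(z)$ satisfies
\begin{equation}\label{eq:liouville}
 \Im\tr(Y^*dY)=\Im\tr(K^*dK)-\Im\tr(L^*dL).
\end{equation}
Hence $\Pi_0$ pulls $\omega$ back to $\omega_\Z$ on this manifold. At each of its
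points,
\begin{equation}\label{eq:consistency}
 D\Pi_0(z)\Lambda_0(z)G=P_r(Y)G.
\end{equation}
\end{proposition}
\begin{proof}
At full rank, $z\mapsto K^*K-L^*L$ is a submersion onto the Hermitian matrices.
The balanced pairs therefore form a manifold, with tangent space given by
\eqref{eq:gram}. Write $S=(K^*K)^{1/2}$, $K=US$, and $L=VS$. Then $U,V$ have
orthonormal columns and $Y=USV^*$. Since $dV^*V=-V^*dV$,
\[
 \begin{aligned}
 \tr(Y^*dY)&=\tr(S^2U^*dU)-\tr(S^2V^*dV)+\tr(S\,dS)\\
           &=\tr(K^*dK)-\tr(L^*dL)+\tr(S\,dS).
 \end{aligned}
\]
The last trace is real. This proves \eqref{eq:liouville}, and exterior
differentiation gives the statement on $\omega$.

Near any point of $\M_r$, choose a smooth orthonormal basis $V$ of the range of
$Y^*$. Then
\begin{equation}\label{eq:section}
 Y\mapsto\bigl(YV,\ V(V^*Y^*YV)^{1/2}\bigr)
\end{equation}
is a smooth balanced representation. So every tangent vector $\xi$ at $Y$ equals
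$D\Pi_0(z)\zeta$ with $\zeta$ tangent to the balanced pairs. By \eqref{eq:gram},
$v=\Lambda_0(z)G$ is tangent to them as well. It follows that
\[
 \omega(D\Pi_0(z)v,\xi)=\omega_\Z(v,\zeta)=\omega(G,\xi).
\]
Replacing $\xi$ by $\ii\xi$ shows that $D\Pi_0(z)v-G$ is orthogonal to the tangent
space, which is \eqref{eq:consistency}.
\end{proof}

For $\eta=0$ and balanced data of full rank, \eqref{eq:kl} is therefore an exact
reformulation of \eqref{eq:projected}.

\subsection{Resolvent estimates}
For $\lambda>0$, set
\[
 P_K=\lambda^2(KK^*+\lambda^2I)^{-1},\qquad
 Q_K=\lambda^2(K^*K+\lambda^2I)^{-1},\qquad N_K=\lambda^{-1}KQ_K,
\]
and define $P_L,Q_L,N_L$ in the same way. All have spectral norm at most one. We
have $P_KK=\lambda N_K$ and $K^*N_K=\lambda(I-Q_K)$, and differentiation gives
\begin{equation}\label{eq:derivatives}
 \begin{aligned}
 \lambda\,\delta P_K&=-P_K\delta KN_K^*-N_K\delta K^*P_K,\\
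 \lambda\,\delta Q_K&=-Q_K\delta K^*N_K-N_K^*\delta KQ_K,\\
 \lambda\,\delta N_K&=P_K\delta KQ_K-N_K\delta K^*N_K.
 \end{aligned}
\end{equation}
The singular values of $N_K$ are $\lambda\kappa_i/(\kappa_i^2+\lambda^2)$. Thus,
whatever their sizes,
\begin{equation}\label{eq:nu}
 \nu(\lambda):=\|N_K\|_2+\|N_L\|_2\qquad\text{satisfies}\qquad
 \int_0^\infty\nu(\lambda)\,\frac{d\lambda}{\lambda}\le\pi r.
\end{equation}

Let $d\mu_\eta=\frac4\pi(1-\eta^2/\lambda^2)_+^{1/2}\,d\lambda$ on $(0,\infty)$.
The measure $\mu_0-\mu_\eta$ is positive and has mass $2\eta$. In the identity
\[
 \frac2{x+y}=\frac4\pi\int_0^\infty\frac{u^2\,du}{(x^2+u^2)(y^2+u^2)},\qquad x,y>0,
\]
take eigenvalues $x,y$ of $D_K,D_L$ and substitute $\lambda^2=u^2+\eta^2$. This
gives $\Gamma=\int Q_KQ_L\lambda^{-2}d\mu_\eta$, and hence
\begin{equation}\label{eq:pi-integral}
 \begin{gathered}
 \Pi_\eta(z)=\int N_KN_L^*\,d\mu_\eta=K\alpha=\beta L^*,\\
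 \alpha=\int Q_KN_L^*\,\frac{d\mu_\eta}\lambda,\qquad
 \beta=\int N_KQ_L\,\frac{d\mu_\eta}\lambda.
 \end{gathered}
\end{equation}
By \eqref{eq:adjoint} and \eqref{eq:derivatives}, the $K$-component of the lift is
\begin{equation}\label{eq:lift-integral}
 (\Lambda_\eta(z)G)_K
 =\int\bigl(P_KGN_LQ_K+N_KN_L^*G^*N_K\bigr)\frac{d\mu_\eta}\lambda.
\end{equation}
The $L$-component is obtained by exchanging $K$ with $L$ and $G$ with $G^*$, so we
only estimate $K$-components. By \eqref{eq:nu}, these integrals also converge for
$\eta=0$, and we use them to define $\Lambda_0(z)$ for all $z$. Columns that vanish
in both $K$ and $L$ can be deleted without changing $\Pi_\eta$ or the remaining
columns of the lift.

For $\Phi\in\F^{r\times n}$ and $\Theta\in\F^{m\times r}$, put
\[
 J_\eta(z;\Phi,\Theta)=\Lambda_\eta(z)(K\Phi+\Theta L^*).
\]
For such arguments the factor $1/\lambda$ in \eqref{eq:lift-integral} cancels:
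\begin{equation}\label{eq:J}
 \begin{aligned}
 (J_\eta)_K=\int\bigl(&N_K\Phi N_LQ_K+P_K\Theta(I-Q_L)Q_K\\
 &+N_KN_L^*\Phi^*(I-Q_K)+N_K(I-Q_L)\Theta^*N_K\bigr)\,d\mu_\eta.
 \end{aligned}
\end{equation}

\begin{lemma}\label{lem:bounds}
There is a constant $C$, depending only on $r$, such that the following hold for
all $\eta\ge0$, $z,z'\in\Z$, and $\|\Phi\|_2,\|\Theta\|_2\le1$.
\begin{enumerate}
\item[\rm(i)] $\|\Pi_\eta(z)-\Pi_\eta(z')\|\le C\|z-z'\|$,
$\|\Lambda_\eta(z)G\|\le C\|G\|$, and $\|\alpha\|+\|\beta\|\le C$.
\item[\rm(ii)] $\|J_\eta(z;\Phi,\Theta)-J_\eta(z';\Phi,\Theta)\|\le C\|z-z'\|$.
\item[\rm(iii)] $\eta\,\|(\Lambda_\eta(z)-\Lambda_\eta(z'))G\|\le C\|G\|\,\|z-z'\|$.
\item[\rm(iv)] $\|\Pi_\eta(z)-\Pi_0(z)\|
+\|J_\eta(z;\Phi,\Theta)-J_0(z;\Phi,\Theta)\|\le C\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
The integrands defining $\alpha$, $\beta$, and the operator $\Lambda_\eta(z)$ are
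bounded by $C\nu/\lambda$. By \eqref{eq:derivatives}, so is the derivative of
$N_KN_L^*$. Integrating along the segment from $z$ to $z'$ and using
\eqref{eq:nu} proves (i).

Each term in \eqref{eq:J} contains either two factors $N$ or none. Differentiating
a factor $N$ leaves the other one, and differentiating a factor $P$ or $Q$ creates
one. The derivative of the integrand is therefore bounded by $C\nu/\lambda$, which
proves (ii).

The derivative of the integrand in \eqref{eq:lift-integral} is at most
$C\|G\|/\lambda^2$, and $\mu_\eta$ is supported in $[\eta,\infty)$. This gives
(iii). Finally, $N_KN_L^*$ and the integrand in \eqref{eq:J} are bounded by $C$,
so (iv) follows from the mass of $\mu_0-\mu_\eta$.
\end{proof}

\section{Robust error analysis}
\label{sec:error}
We first write $F$ in the form required by Lemma~\ref{lem:bounds}(ii), which
gives the Lipschitz bound. We then show that a rescaling of the columns makes
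\eqref{eq:kl} uniformly smooth up to $O(\eps)$, and deduce the error bounds.

\subsection{A robust Lipschitz bound}
\paragraph{Standing assumptions.}
Let $p\ge1$ and $0<\eta\le1$. The field
$F:\R\times\F^{m\times n}\to\F^{m\times n}$ is of class $C^{p+1}$ as a real map.
It is bounded by $B$, together with its derivatives up to order $p+1$. For some
$0\le\eps\le B$,
\begin{equation}\label{eq:normal}
 \|(I-XX^+)F(t,X)(I-X^+X)\|\le\eps,\qquad X\in\M_{\le r}.
\end{equation}
This is the normal-component assumption of \cite{zhanghu2026,zhang2026}, stated
in the Frobenius norm. Our smoothness assumption is stronger than theirs, which
concerns only derivatives along solutions.

The positive constants $C,c,h_0$ and those in $O(\cdot)$ may depend on $r,p,B$, the
tableau, and a bound $R_0$ for $\|Y_0\|$. In global error bounds they may also
depend on $T-t_0$. They do not depend on $m,n,h,\eps,\eta$, or small singular
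values. A function is \emph{uniformly smooth} if it and its derivatives up to
order $p$ are bounded by such constants.

Fix $U,V,\Sigma$ as in \eqref{eq:balanced}, and let
$\Sigma_k=\diag(\sigma_1,\ldots,\sigma_k,0,\ldots,0)$. Let $\W$ be the ball of
radius $1/20$ about $(U,V)$ in $\Z$. For $w=(\widetilde U,\widetilde V)\in\W$, let
$\mathsf P_k$ and $\mathsf Q_k$ be the orthogonal projectors onto the orthogonal
complements of the first $k$ columns of $\widetilde U$ and $\widetilde V$. The
following lemma takes the role of the comparison matrix in
\cite[Lemma~3.2]{zhanghu2026}.

\begin{lemma}\label{lem:decomposition}
Let $w\in\W$, and let $X_0,\ldots,X_r$ satisfy $X_r-X_k=\sigma_{k+1}\Delta_k$ with
$\|\Delta_k\|\le C$ for $k<r$. Then
\begin{equation}\label{eq:decomposition}
 F(t,X_r)=\widetilde U\Sigma\Phi+\Theta\Sigma\widetilde V^*+E,\qquad
 \|E\|\le\sum_{k=0}^r\|\mathsf P_kF(t,X_k)\mathsf Q_k\|,
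\end{equation}
with $\|\Phi\|+\|\Theta\|\le C$. If the $X_k$ and $\Delta_k$ are uniformly smooth
functions of $w$, then $\Phi,\Theta$ are uniformly smooth in $(t,w)$. If
$\mathsf P_kX_k=0$ and $X_k\mathsf Q_k=0$ for all $k$, then \eqref{eq:normal}
gives $\|E\|\le(r+1)\eps$.
\end{lemma}
\begin{proof}
Let $\hat u_j,\hat v_j$ be the Gram--Schmidt vectors of
$\widetilde U,\widetilde V$. Define $\mathcal H_rG=\mathsf P_rG\mathsf Q_r$ and,
for $k<r$,
\[
 \mathcal H_kG=\mathsf P_kG\mathsf Q_k-\mathsf P_{k+1}G\mathsf Q_{k+1}
 =\hat u_{k+1}\hat u_{k+1}^*G\mathsf Q_k
   +\mathsf P_{k+1}G\hat v_{k+1}\hat v_{k+1}^*.
\]
These maps sum to the identity, and
$\|\mathcal H_kG\|\le\|\mathsf P_kG\mathsf Q_k\|$. With
\[
 F_k=\int_0^1\partial_XF(t,X_k+u\sigma_{k+1}\Delta_k)\Delta_k\,du,
\]
we have $F(t,X_r)=F(t,X_k)+\sigma_{k+1}F_k$. Therefore
\[
 F(t,X_r)=\sum_{k<r}\sigma_{k+1}\mathcal H_kF_k
          +\sum_{k\le r}\mathcal H_kF(t,X_k).
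\]
The second sum is $E$. In the first, omit the terms with $\sigma_{k+1}=0$. Write
$\hat u_{k+1}=\sum_{j\le k+1}x_j\widetilde Ue_j$, where the $x_j$ are uniformly
smooth on $\W$. Then
\[
 \sigma_{k+1}\hat u_{k+1}
 =\widetilde U\Sigma\sum_{j\le k+1}\frac{\sigma_{k+1}}{\sigma_j}x_je_j,
 \qquad \frac{\sigma_{k+1}}{\sigma_j}\le1.
\]
The same holds for $\hat v_{k+1}$, and substitution yields $\Phi,\Theta$ with the
stated properties. Under the last hypothesis, $X_k\in\M_{\le r}$,
$\mathsf P_k=\mathsf P_k(I-X_kX_k^+)$, and
$\mathsf Q_k=(I-X_k^+X_k)\mathsf Q_k$, so \eqref{eq:normal} applies.
\end{proof}

Take $w=(U,V)$ and the SVD truncations $X_k=U\Sigma_kV^*$, for which
$\|\Delta_k\|\le\sqrt r$. With $G_1=\Theta U^*$ and $G_2=V\Phi$, we obtain for every
$Y\in\M_{\le r}$
\begin{equation}\label{eq:pointwise}
 F(t,Y)=G_1Y+YG_2+E,\qquad\|G_1\|+\|G_2\|\le C,\qquad\|E\|\le(r+1)\eps.
\end{equation}

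\begin{theorem}\label{thm:lipschitz}
The field $f$ is bounded by $C$ and satisfies \eqref{eq:intro-lipschitz} on all of
$\Z$, with $C$ depending only on $r$ and $B$.
\end{theorem}
\begin{proof}
Boundedness follows from Lemma~\ref{lem:bounds}(i). Apply \eqref{eq:pointwise} to
$\Pi_\eta(z)=K\alpha=\beta L^*$. This gives
$F(t,\Pi_\eta(z))=K\Phi+\Theta L^*+E$ with bounded $\Phi=\alpha G_2$ and
$\Theta=G_1\beta$. For $z'=(K',L')$,
\[
 \begin{aligned}
 f(t,z)-f(t,z')
 &=J_\eta(z;\Phi,\Theta)-J_\eta(z';\Phi,\Theta)
   +(\Lambda_\eta(z)-\Lambda_\eta(z'))E\\
 &\quad+\Lambda_\eta(z')\bigl[(K'-K)\Phi+\Theta(L'-L)^*\bigr]\\
 &\quad+\Lambda_\eta(z')\bigl[F(t,\Pi_\eta(z))-F(t,\Pi_\eta(z'))\bigr].
 \end{aligned}
\]
By Lemma~\ref{lem:bounds}(i) and (iii), the term with $E$ is at most
$C\eps\min\{1,\|z-z'\|/\eta\}$. By (i) and (ii), the rest is at most $C\|z-z'\|$.
\end{proof}

\subsection{Regularity in scaled variables}
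High order requires more than a Lipschitz bound. We obtain bounds for higher
derivatives in the variables $w$ defined by $z=w\Sigma$, with $\Sigma$ frozen at
the start of the step. Holomorphic extensions refer to the complexification of the
real coordinates of $w$.

\begin{lemma}\label{lem:scaled}
Let $0\le\eta\le1$ and $\|\Phi\|_2,\|\Theta\|_2,\|G\|\le1$. The functions
\begin{gather*}
 \alpha(w\Sigma),\qquad\beta(w\Sigma),\qquad
 \sigma_{k+1}^{-1}\bigl(\Pi_\eta(w\Sigma)-\Pi_\eta(w\Sigma_k)\bigr)
 \quad(\sigma_{k+1}>0),\\
 J_\eta(w\Sigma;\Phi,\Theta)\Sigma^+,\qquad
 \eta\,(\Lambda_\eta(w\Sigma)G)\Sigma^+
\end{gather*}
extend holomorphically to the complex ball of radius $1/10$ about $(U,V)$, with
bounds depending only on $r$. In particular, they are uniformly smooth on $\W$. If
$\sigma_j=0$, the $j$th columns of $J_\eta$ and $\Lambda_\eta G$ vanish at $w\Sigma$.
\end{lemma}
\begin{proof}
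In this proof, a star denotes the holomorphic extension of the adjoint. On the
complex ball, $\widetilde U$ and $\widetilde U^*$ are within $1/5$ of $U$ and $U^*$.
Hence $\widetilde U^*\widetilde U=I+\Delta$ with $\|\Delta\|_2\le1/2$. Put
\[
 S=\Sigma(\Sigma^2+\lambda^2I)^{-1/2},\qquad
 N_0=\lambda\Sigma(\Sigma^2+\lambda^2I)^{-1},\qquad
 \Delta'=\Delta(I+S^2\Delta)^{-1},
\]
so that $\|\Delta'\|_2\le1$ and $(I+S\Delta S)^{-1}=I-S\Delta'S$. For
$K=\widetilde U\Sigma$, it follows that
\[
 \begin{aligned}
 I-Q_K&=S^2+N_0\Delta'N_0,&
 I-P_K&=\widetilde U(S^2-S^2\Delta'S^2)\widetilde U^*,\\
 N_K&=\widetilde U(I-S^2\Delta')N_0,&
 N_K^*&=N_0(I-\Delta'S^2)\widetilde U^*.
 \end{aligned}
\]
These expressions are holomorphic and bounded. With $\nu_0=\|N_0\|_2$ and
$\xi_j=S_{jj}\le\sigma_j/\lambda$, they give
\begin{equation}\label{eq:columns}
 \begin{gathered}
 \|N_K\|_2+\|N_K^*\|_2\le C\nu_0,\qquad\|N_Ke_j\|\le C\xi_j,\\
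 \|(I-Q_K)e_j\|\le C\xi_j(\xi_j+\nu_0).
 \end{gathered}
\end{equation}
The same bounds hold for $L$.

Since $\int\nu_0\,d\lambda/\lambda\le\pi r/2$, the proof of
Lemma~\ref{lem:bounds}(i) applies on the complex ball. It bounds $\alpha$ and
$\beta$. Applied along the segment from $w\Sigma_k$ to $w\Sigma$, whose points are
of the same form with another nonnegative diagonal matrix, it bounds the
difference of the reconstructions by $C\sigma_{k+1}$.

Next, write $Q_Ke_j=e_j-(I-Q_K)e_j$. By \eqref{eq:columns}, the $j$th column of
each term in \eqref{eq:J} is at most $C\xi_j(\xi_j+\nu_0)$. Moreover,
\[
 \int_0^\infty\xi_j^2\,d\lambda=\frac\pi2\sigma_j,\qquad
 \int_0^\infty\xi_j\nu_0\,d\lambda\le\frac{\pi r}2\sigma_j.
\]
Thus $\|J_\eta e_j\|\le C\sigma_j$. The $j$th column of the integrand in
\eqref{eq:lift-integral} is at most $C\xi_j/\lambda\le C\sigma_j/\lambda^2$, so
$\eta\|(\Lambda_\eta G)e_j\|\le C\sigma_j$. Holomorphy of the integrals follows by
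dominated convergence, and Cauchy's estimates bound the derivatives on $\W$.
\end{proof}

\subsection{Local and global error bounds}

\begin{theorem}\label{thm:global}
Let the tableau have classical order $p$. The stage equations of
Algorithm~\ref{alg:rk} always have a solution. For $0<h\le h_0$ and any choice of
solutions, the following hold. If $A(t_0)=Y_0$, then
\begin{equation}\label{eq:local}
 \|Y_1-A(t_1)\|\le Ch(\eps+\eta+h^p).
\end{equation}
If $\|Y_0-A(t_0)\|\le\delta$, then
\begin{equation}\label{eq:global}
 \max_{t_k\le T}\|Y_k-A(t_k)\|\le C(\delta+\eps+\eta+h^p).
\end{equation}
\end{theorem}
\begin{proof}
Since $f$ is bounded and continuous, solvability follows from Brouwer's theorem.
By unitary equivariance, we may assume $z_0=(U\Sigma,V\Sigma)$.

For $w\in\W$, apply Lemma~\ref{lem:decomposition} with $X_k=\Pi_\eta(w\Sigma_k)$.
Its hypotheses hold by Lemma~\ref{lem:scaled} and \eqref{eq:reconstruction}. We
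obtain uniformly smooth $\Phi(t,w),\Theta(t,w)$ and $E=O(\eps)$. Using
Lemma~\ref{lem:scaled} again,
\begin{equation}\label{eq:g}
 f(t,w\Sigma)=g(t,w)\Sigma+\Lambda_\eta(w\Sigma)E,\qquad
 g(t,w):=J_\eta(w\Sigma;\Phi,\Theta)\Sigma^+,
\end{equation}
where $g$ is uniformly smooth and the last term of $f$ is $O(\eps)$.

Let $w(t)$ solve $\dot w=g(t,w)$ with $w(t_0)=(U,V)$. For $h\le h_0$, this solution
stays in $\W$. The Runge--Kutta method for it has stages $W_i\in\W$ and an output
$w_1=w(t_1)+O(h^{p+1})$ \cite[Sections~II.3 and II.7]{hnw1993}. Multiply its stage
equations by $\Sigma$ and subtract them from those of Algorithm~\ref{alg:rk}. By
\eqref{eq:g} and Theorem~\ref{thm:lipschitz}, $e=\max_i\|Z_i-W_i\Sigma\|$ satisfies
\[
 e\le Ch(e+\eps).
\]
Hence $e\le Ch\eps$, and the output $z_1$ of line~2 satisfies
$\|z_1-w_1\Sigma\|\le Ch\eps$. In the same way, Gronwall's inequality shows that the
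exact solution $z(t)$ of \eqref{eq:kl} is within $Ch\eps$ of $\hat z(t)=w(t)\Sigma$.
Therefore
\begin{equation}\label{eq:z-local}
 \|z_1-\hat z(t_1)\|+\|z_1-z(t_1)\|\le C(h^{p+1}+h\eps).
\end{equation}

The velocity of $\hat z=(K,L)$ is the lift $J_\eta(\hat z;\Phi,\Theta)$, so $\hat z$
stays balanced by \eqref{eq:gram}. After deletion of the columns with $\sigma_j=0$,
it has full rank. The matrix $K\Phi+\Theta L^*$ is tangent at
$\widehat Y=\Pi_0(\hat z)$ to the manifold of matrices of that rank. By
\eqref{eq:consistency} and Lemma~\ref{lem:bounds}(i), (iv),
\[
 \begin{aligned}
 \tfrac{d}{dt}\widehat Y&=K\Phi+\Theta L^*+O(\eta)\\
 &=F(t,\Pi_\eta(\hat z))+O(\eps+\eta)=F(t,\widehat Y)+O(\eps+\eta).
 \end{aligned}
\]
Thus $\|\widehat Y(t_1)-A(t_1)\|\le Ch(\eps+\eta)$. Since $\Pi_0$ is Lipschitz,
\eqref{eq:z-local} gives \eqref{eq:local}.

Boundedness of $f$ gives $\|Y_{k+1}-Y_k\|\le Ch$ with $C$ independent of $\|Y_k\|$.
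The iterates therefore stay in a fixed ball for $t_k\le T$, and \eqref{eq:local}
applies at every step. The flow of \eqref{eq:ode} over one step has Lipschitz
constant $e^{Bh}$, so
\[
 \|Y_{k+1}-A(t_{k+1})\|\le e^{Bh}\|Y_k-A(t_k)\|+Ch(\eps+\eta+h^p).
\]
Summation proves \eqref{eq:global}.
\end{proof}

\section{Symplecticity and energy conservation}
\label{sec:geometry}
We now consider symplectic tableaux, defined by
\begin{equation}\label{eq:tableau}
 b_ia_{ij}+b_ja_{ji}=b_ib_j,\qquad1\le i,j\le s.
\end{equation}
Such methods conserve quadratic invariants, and they are symplectic for
Hamiltonian systems with a constant symplectic form
\cite[Sections~IV.2 and VI.4]{hlw2006}. The $s$-stage Gauss method satisfies
\eqref{eq:tableau}, is symmetric, and has order $2s$. Put
\[
 M=1+\eps/\eta.
\]

\subsection{The one-step map}

\begin{theorem}\label{thm:symplectic}
Assume \eqref{eq:tableau} and $|h|M\le c$. The stage equations have a unique
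solution, line~3 of Algorithm~\ref{alg:rk} is not needed, and
$\Psi_h:Y_0\mapsto Y_1$ is a well-defined, rank-preserving bijection of
$\M_{\le r}$. Moreover:
\begin{enumerate}
\item[\rm(i)] If $\F=\C$ and $F=-\ii\nabla H$, then $\Psi_h$ is a symplectic
diffeomorphism of $(\M_k,\omega)$ for every $k\le r$.
\item[\rm(ii)] If the tableau is symmetric, a step of size $-h$ from $(t_1,Y_1)$
returns $Y_0$.
\item[\rm(iii)] Every first integral of \eqref{eq:ode} of the form
$\langle X,B_1X+XB_2\rangle$, with Hermitian $B_1,B_2$, is conserved exactly. In
particular, $\|Y_1\|=\|Y_0\|$ if $\langle X,F(t,X)\rangle=0$ for all $t,X$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:lipschitz}, $f$ has Lipschitz constant $CM$. For $|h|M\le c$,
the stage equations define a contraction. The Runge--Kutta map
$\psi_h:z_0\mapsto z_1$ is continuously differentiable, and $\psi_h-\mathrm{id}$ has
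Lipschitz constant at most $1/2$. Hence $\psi_h$ is a diffeomorphism of $\Z$. It
commutes with $z\mapsto zR$ and conserves $K^*K-L^*L$, so it induces a bijection
$\Psi_h$ of $\M_{\le r}$.

For a unit vector $x\in\F^r$, we have $zx=0$ exactly when $z(I-2xx^*)=z$. An
equivariant bijection preserves this property in both directions. Thus $\psi_h$
preserves the rank and the zero columns of a balanced pair.

For (i), delete the zero columns, so that $k=r$. Locally,
$\Psi_h=\Pi_0\circ\psi_h\circ\chi$, where $\chi$ is the representation
\eqref{eq:section}, and similarly for the inverse. The map $\psi_h$ preserves
$\omega_\Z$ because $f$ is Hamiltonian. By Proposition~\ref{prop:canonical}, the
pullbacks satisfy
\[
 \Psi_h^*\omega=\chi^*\psi_h^*\omega_\Z=\chi^*\omega_\Z=\omega.
\]
Statement (ii) follows from the same property of $\psi_h$. For (iii),
\eqref{eq:noether} shows that $\langle K,B_1K\rangle+\langle L,B_2L\rangle$ is a
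quadratic invariant of \eqref{eq:kl}. On balanced pairs it equals
$\langle Y,B_1Y+YB_2\rangle$.
\end{proof}

For $h\le h_0$, any $\eta\in(0,1]$ with $Ch\eps\le\eta\le\eps+h^p$ gives both
\eqref{eq:robust} and Theorem~\ref{thm:symplectic}. A rough estimate of $\eps$ is
therefore sufficient to choose $\eta$.

\begin{remark}\label{rem:cutoff}
For Hamiltonians such as the quadratic ones, the standing assumptions are needed
only on a ball somewhat larger than the region visited by the method. Indeed,
multiply $H$ by a cutoff $\varphi(\|X\|^2)$ with $0\le\varphi\le1$. The new field is
$\varphi F$ plus a scalar multiple of $X$, so its normal component is no larger than
that of $F$.
\end{remark}

\begin{remark}\label{rem:not-symplectic}
Projector splitting and BUG are not symplectic, even with exact substeps and a
linear Schr\"odinger equation. Let $m=n=2$, $r=1$, and
$H(X)=\Re(\bar x_{12}x_{21})$. Linearize at the equilibrium $e_1e_1^\top$. The
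$K$-step becomes $x_{21}\mapsto x_{21}-\ii hx_{12}$, the $L$-step becomes
$x_{12}\mapsto x_{12}-\ii hx_{21}$, and the $S$-step becomes the identity. The unit
vector $(x_{21},x_{12})=(1,0)$ is mapped to $(1,-\ii h)$ by Lie--Trotter splitting
and by BUG, and to $(1-h^2/2,-\ii h)$ by Strang splitting. The squared norms are
$1+h^2$ and $1+h^4/4$. A complex-linear symplectic map would preserve
$\omega(\xi,\ii\xi)=\|\xi\|^2$.
\end{remark}

\subsection{Long-time energy conservation}
Near rank-deficient pairs, $f$ is analytic only in a ball of radius proportional
to $\eta$. A direct application of backward error analysis would thus require
$h\ll\eta$, which excludes robust high order. We use the scaled variables instead.

\begin{theorem}\label{thm:energy}
Let $F=-\ii\nabla H$ be autonomous. Suppose that $F$, as a function of the real and
imaginary parts of $X$, has a holomorphic extension bounded by $B$ to the complex
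$\rho_0$-neighborhood of $\{\|X\|\le R_0\}$. Let the tableau be symplectic and of
order $p$, and set
\[
 \ell=\log(e/\eta),\qquad\theta=hM\ell.
\]
If $\theta\le c$, then, as long as the iterates satisfy $\|Y_k\|\le R_0$,
\begin{equation}\label{eq:energy}
 |H(Y_k)-H(Y_0)|\le C\bigl(M\theta^p+\eta(\eps+\eta)\bigr)
 \qquad\text{for }kh\le e^{c/\theta}.
\end{equation}
If $\eta\ge\max\{\eps,h^p\}$, the right-hand side can be replaced by
$C(h^p+\eta^2)$. The constants may also depend on $\rho_0$.
\end{theorem}

The choice $\eta=\max\{\eps,h^p\}$ gives \eqref{eq:intro-energy}. For
norm-conserving problems, the bound on $\|Y_k\|$ is automatic. Estimate
\eqref{eq:energy} does not require $\eps$ to be small, and \eqref{eq:normal} always
holds with $\eps=B$.

\begin{proof}
\emph{A complex neighborhood.}
Let $(U\Sigma,V\Sigma)$ be a balanced pair with $\|\Sigma\|\le R_0$. Put $w_0=(U,V)$
and $q(w)=f(w\Sigma)\Sigma^+$, so that $f(w\Sigma)=q(w)\Sigma$. By
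Lemma~\ref{lem:scaled} with $k=0$ and Cauchy's estimate, there is $\rho_1\ge c$ such
that $\Pi_\eta(w\Sigma)$ lies in the domain of holomorphy of $F$ for complex $w$ with
$\|w-w_0\|\le\rho_1$. We take $\rho_1\le1/20$. The same lemma shows that $q$ is
holomorphic there, with $\|q\|\le C/\eta$. At real points, \eqref{eq:g} gives the
better bound $\|q\|\le CM$.

Set $\rho=\rho_1/(8\ell)$. Consider a complex point $w_0+x+\ii y$, where $x,y$ are
real coordinate vectors of norm at most $2\rho$ and $y\ne0$. The function
\[
 \zeta\mapsto\log\bigl\|q\bigl(w_0+x+\zeta\rho_1y/(2\|y\|)\bigr)\bigr\|
\]
is subharmonic in the upper half of the unit disk. It is at most $\log(CM)$ on the
diameter and at most $\log(C/\eta)$ on the arc. The harmonic measure of the arc at
$\zeta=\ii u$ is $\frac4\pi\arctan u\le2u$. Taking $u=2\|y\|/\rho_1\le1/(2\ell)$
yields
\begin{equation}\label{eq:complex-bound}
 \|q(w)\|\le CM\eta^{-1/\ell}\le CM
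 \qquad\text{for complex }w\text{ with }\|w-w_0\|\le2\rho.
\end{equation}

\emph{The modified equation.}
We use \cite[Theorems~IX.7.2, IX.7.5, and IX.7.6]{hlw2006}. For a field satisfying
\eqref{eq:complex-bound}, and for $hM/\rho\le C\theta$ sufficiently small, they
provide a truncation index $N$, determined by $h$, $\rho$, the bound $CM$, and the
tableau, with the following properties. On the ball $\|w-w_0\|\le\rho/2$, the
modified field $\tilde q=q+\sum_{j=p+1}^Nh^{j-1}q_j$ satisfies
\begin{equation}\label{eq:modified}
 \|\tilde q-q\|\le CM\theta^p,\qquad
 \|\tilde q-q-h^pq_{p+1}\|\le CM\theta^{p+1}.
\end{equation}
The Runge--Kutta step from $w_0$ and the time-$h$ flow of $\tilde q$ from $w_0$ lie
in this ball and differ by at most $ChMe^{-c_1/\theta}$, with a constant $c_1>0$.

The $q_j$ are linear combinations of elementary differentials of $q$. Since
$f(w\Sigma)=q(w)\Sigma$, the corresponding coefficients for $f$ satisfy
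$f_j(w\Sigma)=q_j(w)\Sigma$. The index $N$ is the same for all base points. Thus
these estimates concern a single field $\tilde f=f+\sum_{j=p+1}^Nh^{j-1}f_j$, and by
unitary equivariance they hold around every balanced pair with
$\|\Pi_0(z)\|\le R_0$. For a symplectic Runge--Kutta method, $\tilde f$ has a
Hamiltonian $\widetilde H$ on the whole open set where $H_\eta=H\circ\Pi_\eta$ is
analytic \cite[Section~IX.3.2]{hlw2006}. Normalize it by
$\widetilde H(0)=H_\eta(0)$.

We may assume $M\theta^p\le1$, since $H$ has bounded oscillation on the ball. Then
$\|\nabla\widetilde H\|=\|\tilde f\|\le C$ on the convex sets
$\{w\Sigma:\|w-w_0\|\le\rho/2\}$. The flow of $\tilde f$ conserves $\widetilde H$, so
\[
 |\widetilde H(z_{k+1})-\widetilde H(z_k)|\le ChMe^{-c_1/\theta}.
\]
For $kh\le e^{c_1/(2\theta)}$, summation gives
\begin{equation}\label{eq:drift}
 |\widetilde H(z_k)-\widetilde H(z_0)|\le CMe^{-c_1/(2\theta)}\le CM\theta^{p+1}.
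\end{equation}
The segment from $0$ to $z_k$ consists of balanced pairs. Integrating along it and
using \eqref{eq:modified} gives
\begin{equation}\label{eq:modified-energy}
 |\widetilde H(z_k)-H_\eta(z_k)|
 \le C\sup_{0\le u\le1}\|(\tilde f-f)(uz_k)\|\le CM\theta^p.
\end{equation}

\emph{The regularization error.}
By \eqref{eq:balanced}, $Y-\Pi_\eta(z)=U\diag(d_j)V^*$ with $0\le d_j\le\eta$ and
$\sigma_jd_j\le\eta^2$. By \eqref{eq:pointwise}, the $j$th diagonal entry of
$U^*\nabla H(Y)V$ is $O(\sigma_j+\eps)$. Taylor's formula yields
\[
 |H_\eta(z)-H(Y)|\le C\eta(\eps+\eta).
\]
Together with \eqref{eq:drift} and \eqref{eq:modified-energy}, this proves
\eqref{eq:energy}.

\emph{Removal of the logarithm.}
Let $\eta\ge\max\{\eps,h^p\}$, so that $M\le2$. By \eqref{eq:complex-bound}, the
Runge--Kutta step and the exact flow of $q$ from $w_0$ are holomorphic in the step
size $\tau$ for $|\tau|\le c\rho$, and they differ by $O(\rho)$ there. By Cauchy's
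estimates, the local error for \eqref{eq:kl} at a balanced pair $z$ is
\[
 \tau^{p+1}f_{p+1}(z)+O(\tau^{p+2}\ell^{p+1}),\qquad 0<\tau\le c/\ell.
\]
By \eqref{eq:z-local}, it is also $O(\tau^{p+1}+\tau\eps)$. Choose
$\tau=c'\eta^{1/p}$ with a sufficiently small constant $c'$. Then
\[
 \|f_{p+1}(z)\|\le C\bigl(1+\eps/\eta+\eta^{1/p}\ell^{p+1}\bigr)\le C.
\]
Since $\ell\le1+p|\log h|$, we have $\theta^{p+1}\le Ch^p$. The second bound in
\eqref{eq:modified} now shows that \eqref{eq:modified-energy} is $O(h^p)$, as is
\eqref{eq:drift}.
\end{proof}

\section{Tree tensor networks}
\label{sec:trees}
We apply the construction to the edges of a tree, one at a time. This covers
Tucker tensors, hierarchical tensors, and matrix product states.

\subsection{The balanced update}
Let $\T$ be a tree with edges $e_1,\ldots,e_d$. Each vertex carries one index of a
complex tensor, possibly of dimension one. An edge $e$ separates the indices into
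two groups and defines a matricization $X_{(e)}$. In this section,
\[
 \M_{\le r}=\{X:\rank X_{(e)}\le r_e\text{ for all }e\}.
\]
The manifold $\M_r$ on which equality holds at all edges \cite{uschmajew2013} is
assumed nonempty. We keep the standing assumptions, with \eqref{eq:normal} imposed
on each matricization at the points of this set $\M_{\le r}$. This holds if
$F(t,X)$ is within $\eps$ of the tangent space of the fixed-rank tensor manifold
through each such $X$. Constants may depend on $\T$ and the $r_e$.

Cutting $e_1,\ldots,e_j$ leaves a forest. Let $\Z_j$ consist of one tensor for each
of its components, with the original indices of that component and an index of
dimension $r_e$ for each adjacent cut edge. Thus $\Z_0$ is the full tensor space,
and $\Z_d$ consists of one small tensor per vertex. Orient the edges. At a cut edge
$e$, let $K_e$ be the matricization of the first adjacent tensor with column index
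$e$, and let $L_e$ be the complex conjugate of that of the second. Conjugation
reverses the sign of $\omega$, so $\omega_\Z$ becomes the standard form $\omega$ on
the two tensors.

Let $\Pi^j_\eta:\Z_j\to\Z_{j-1}$ and $\Lambda^j_\eta$ act as $\Pi_\eta$ and
$\Lambda_\eta$ at the pair $(K_{e_j},L_{e_j})$, and as the identity on the other
components. Define
\begin{equation}\label{eq:tree-field}
 f^0=F,\qquad f^j(t,z)=\Lambda^j_\eta(z)f^{j-1}(t,\Pi^j_\eta(z)),\qquad
 \Pi^\T_\eta=\Pi^1_\eta\circ\cdots\circ\Pi^d_\eta.
\end{equation}
By \eqref{eq:adjoint} and the chain rule,
\begin{equation}\label{eq:tree-adjoint}
 \omega(f^d(t,z),\zeta)
 =\omega\bigl(F(t,\Pi^\T_\eta(z)),D\Pi^\T_\eta(z)\zeta\bigr).
\end{equation}
The tensor $\Pi^\T_\eta(z)$ is the network with the vertex tensors of $z$ and a small
matrix $\Gamma$ on each edge. These matrices depend only on Gram matrices of
subnetworks. If $F$ is available in network form, \eqref{eq:tree-adjoint} allows
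$f^d$ to be evaluated by network contractions, without forming a full tensor.

Call $z\in\Z_d$ balanced if $K_e^*K_e=L_e^*L_e$ for every edge. On a balanced pair,
$\Pi_0$ acts as an isometry on the cut index of either tensor. It changes neither
the Gram matrices at the other cut edges nor the ranks at the uncut edges. Hence $z$
is balanced exactly when each map in $\Pi^\T_0$ acts on a balanced pair. By
induction, every $Y\in\M_{\le r}$ equals $\Pi^\T_0(z)$ for a balanced $z$. This $z$ is
unique up to the unitary changes
\begin{equation}\label{eq:gauge}
 (K_e,L_e)\mapsto(K_e,L_e)R_e,
\end{equation}
and it can be chosen smoothly near any point of $\M_r$. By \eqref{eq:equivariance},
$\Pi^\T_\eta$ is invariant under \eqref{eq:gauge}. As in Lemma~\ref{lem:adjoint},
\eqref{eq:tree-adjoint} then shows that every $K_e^*K_e-L_e^*L_e$ is a quadratic
invariant of $\dot z=f^d(t,z)$.

The integrator is the $s$-stage Gauss method for this equation, started from a
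balanced $z_0$, with $Y_k=\Pi^\T_0(z_k)$. All $z_k$ are balanced.

\begin{theorem}\label{thm:tree}
Let $p=s+1$ and $0<h\le h_0$. The stage equations have a solution, and every choice
of solutions satisfies \eqref{eq:local} and \eqref{eq:global}. The norm is conserved
if $\langle X,F(t,X)\rangle=0$ for all $t,X$. If, in addition,
\begin{equation}\label{eq:tree-step}
 h(\eps+h^p)\le c\eta,
\end{equation}
then the solution is unique for $\|Y_0\|<R_0$. The one-step map preserves all ranks
and is time-reversible. For $F=-\ii\nabla H$, it is symplectic on $(\M_r,\omega)$.
\end{theorem}

\subsection{Comparison curves and the error bound}
Call a tensor curve $X(t)$ \emph{adapted at $e$} if
\begin{equation}\label{eq:adapted}
 \dot X_{(e)}=G_1(t)X_{(e)}+X_{(e)}G_2(t)+O(\eps),
\end{equation}
where $G_1,G_2$ are uniformly smooth in the spectral norm. All curves below are
defined for $|t-t_0|\le h_0$.

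\begin{lemma}\label{lem:adapted}
The solution $A$ of \eqref{eq:ode} with $A(t_0)=Y_0\in\M_{\le r}$ is adapted at every
edge.
\end{lemma}
\begin{proof}
Let $\tau_e(X)$ be the distance from $X_{(e)}$ to the matrices of rank at most $r_e$,
and put $\tau=\sum_e\tau_e$. For any edges $e,e'$, one side of $e$ is contained in one
side of $e'$. Therefore
\begin{equation}\label{eq:tails}
 X'_{(e)}=PX_{(e)}=X_{(e)}P'
 \quad\Longrightarrow\quad
 \tau_{e'}(X')\le\max\{\|P\|_2,\|P'\|_2\}\,\tau_{e'}(X).
\end{equation}
In particular, SVD truncation at one edge increases no $\tau_{e'}$. It thus maps
$\M_{\le r}$ into itself, so \eqref{eq:pointwise} holds on $\M_{\le r}$ for each
matricization. Truncating the edges in turn also gives
$\operatorname{dist}(X,\M_{\le r})\le\tau(X)$. Since $F$ is Lipschitz, we conclude
that for every $X$ and $e$ there are bounded $G_1,G_2$ with
\begin{equation}\label{eq:tree-pointwise}
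 F(t,X)_{(e)}=G_1X_{(e)}+X_{(e)}G_2+O(\eps+\tau(X)).
\end{equation}

Fix $e$, identify tensors with their matricizations at $e$, and write
$Y_0=U\Sigma V^*$. Apply Lemma~\ref{lem:decomposition} with
$X_k=\widetilde U\Sigma_k\widetilde V^*$. Each $X_k$ is both a bounded left multiple and
a bounded right multiple of $X_r$. By \eqref{eq:tails} and \eqref{eq:tree-pointwise},
\[
 \|E\|\le\sum_k\|\mathsf P_kF(t,X_k)\mathsf Q_k\|\le C(\eps+\tau(X_r)).
\]
Let $w=(\widetilde U,\widetilde V)$ solve $\dot w=(\Theta,\Phi^*)$ with $w(t_0)=(U,V)$.
Then $\widehat X=\widetilde U\Sigma\widetilde V^*$ satisfies
\begin{equation}\label{eq:xhat}
 \tfrac d{dt}\widehat X
 =(\Theta\widetilde U^+)\widehat X+\widehat X\bigl((\widetilde V^+)^*\Phi\bigr)
 =F(t,\widehat X)-E.
\end{equation}
For any edge $e'$, \eqref{eq:tree-pointwise} gives, as $u\to0$,
\[
 \widehat X(t+u)_{(e')}=(I+uG_1)\widehat X(t)_{(e')}(I+uG_2)
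   +O\bigl(|u|(\eps+\tau(\widehat X(t)))\bigr)+o(u).
\]
The Lipschitz function $\tau(\widehat X(t))$ therefore has derivative at most
$C(\eps+\tau(\widehat X))$ in absolute value almost everywhere. It vanishes at $t_0$, so
it is $O(\eps)$, and hence $E=O(\eps)$. It follows that $\widehat X-A$ and its derivative
are $O(\eps)$. The first equality in \eqref{eq:xhat} now gives \eqref{eq:adapted} for $A$.
\end{proof}

\begin{lemma}\label{lem:curves}
Let $z_0$ be a balanced representation of $A(t_0)$. There are curves
$y^j(t)\in\Z_j$, $0\le j\le d$, with uniformly smooth derivatives, such that $y^0=A$,
$y^j(t_0)=\Pi_0^{j+1}\circ\cdots\circ\Pi_0^d(z_0)$, and the following hold.
\begin{enumerate}
\item[\rm(i)] $\Pi_0^j(y^j)=y^{j-1}+O(\eps|t-t_0|)$ for $j\ge1$.
\item[\rm(ii)] Each component of $y^j$ is adapted at each of its uncut edges.
\item[\rm(iii)] For all $z\in\Z_j$, with $\varrho=\|z-y^j(t)\|+\eps+\eta$,
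\[
 \|f^j(t,z)-\dot y^j(t)\|\le C\varrho,\qquad
 \|\partial_zf^j(t,z)\|\le C\varrho/\eta.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For $j=0$, use Lemma~\ref{lem:adapted} and the bound on $\partial_XF$. Suppose that
$y^{j-1}$ has been constructed. Let $X$ be its component containing $e_j$, matricized at
$e_j$, and let $G_1,G_2$ be as in \eqref{eq:adapted}. By equivariance, we may take the
prescribed balanced representation of $X(t_0)$ to be $(U\Sigma,V\Sigma)$. From this
initial value, solve
\[
 \dot y=\Lambda_0(y)\bigl(G_1\Pi_0(y)+\Pi_0(y)G_2\bigr)=J_0(y;\alpha G_2,G_1\beta)
\]
in the variables $y=w\Sigma$. By Lemma~\ref{lem:scaled} with $\eta=0$, the equation for $w$
has a uniformly smooth right-hand side. Thus $y$, $\alpha(y)$, and $\beta(y)$ have uniformly
smooth time derivatives. After deletion of zero columns, \eqref{eq:gram} and
\eqref{eq:consistency} show that $y$ is balanced and that $\widehat X=\Pi_0(y)$ solves
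$\frac d{dt}\widehat X=G_1\widehat X+\widehat XG_2$. Consequently,
\begin{equation}\label{eq:xhat-close}
 \widehat X-X=O(\eps|t-t_0|),\qquad\tfrac d{dt}(\widehat X-X)=O(\eps).
\end{equation}
Define $y^j$ by replacing $X$ with the pair $y$. This gives (i).

At a balanced pair $(U'\Sigma',V'\Sigma')R$, formula \eqref{eq:pi-integral} with $\eta=0$
gives $\alpha=R^*(\Sigma')^+\Sigma'(V')^*$. Hence $y=(K,L)$ satisfies both
$\widehat X=K\alpha$ and $K=\widehat X\alpha^*$. Let $e$ be an uncut edge of the component $K$,
and let the side of $e$ away from $e_j$ index the rows. Then
$\widehat X_{(e)}=K_{(e)}\tilde\alpha$ and $K_{(e)}=\widehat X_{(e)}\tilde\alpha^*$, where
$\tilde\alpha=I\otimes\alpha$. By \eqref{eq:xhat-close}, $\widehat X$ is adapted at $e$, say with
coefficients $G_1',G_2'$. Differentiation gives
\[
 \dot K_{(e)}=G_1'K_{(e)}
 +K_{(e)}\tilde\alpha\bigl(G_2'\tilde\alpha^*+\tfrac d{dt}\tilde\alpha^*\bigr)+O(\eps).
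\]
The other new component is treated with $\beta$ in the same way. This proves (ii).

For (iii), let $(K,L)$ now be the pair of $z$ at $e_j$. By (i) and Lemma~\ref{lem:bounds},
$\|\Pi^j_\eta(z)-y^{j-1}\|\le C\varrho$. The induction hypothesis gives (iii) for the unchanged
components. It also shows that the remaining component of $f^{j-1}(t,\Pi^j_\eta(z))$ equals
\[
 \dot X+O(\varrho)=K\Phi+\Theta L^*+E,\qquad E=O(\varrho),
\]
where $\Phi=\alpha(y)G_2$ and $\Theta=G_1\beta(y)$. By Lemma~\ref{lem:bounds}(i), (ii), and
(iv), its lift is $J_0(y;\Phi,\Theta)+O(\varrho)=\dot y+O(\varrho)$. To bound the derivative,
split the difference of two values of $f^j$ as in the proof of Theorem~\ref{thm:lipschitz} and
pass to the limit. This gives
\[
 \|\partial_zf^j(t,z)\|
 \le C\bigl(1+\|E\|/\eta+\|\partial_zf^{j-1}(t,\Pi^j_\eta(z))\|\bigr)\le C\varrho/\eta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
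By Lemma~\ref{lem:bounds}(i), $f^d$ is bounded and $\Pi^\T_0$ is Lipschitz. Brouwer's theorem
gives a solution of the stage equations. The Gauss method has stage order $s=p-1$ and
quadrature order $2s\ge p$. Inserting $y^d$ and $\dot y^d$ into the scheme leaves defects
$O(h^p)$ at the stages and $O(h^{p+1})$ at the endpoint. By Lemma~\ref{lem:curves}(iii), the
largest stage error $e_*=\max_i\|Z_i-y^d(t_0+c_ih)\|$ satisfies
$e_*\le Ch(e_*+\eps+\eta)+Ch^p$. Hence
\begin{equation}\label{eq:tree-stages}
 e_*\le C\bigl(h^p+h(\eps+\eta)\bigr),\qquad
 \|z_1-y^d(t_1)\|\le Ch(h^p+\eps+\eta).
\end{equation}
Part (i) of the lemma gives $\Pi^\T_0(y^d(t_1))=A(t_1)+O(h\eps)$. This proves
\eqref{eq:local}, and \eqref{eq:global} follows as before.

Multiplying one vertex tensor by a phase multiplies $\Pi^\T_\eta(z)$ by that phase. If
$\langle X,F(t,X)\rangle=0$, then \eqref{eq:tree-adjoint} shows that the squared norm of this
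vertex tensor is a quadratic invariant. For balanced $z$, it equals $\|Y\|^2$.

By \eqref{eq:tree-stages}, all solutions of the stage equations lie in a product of balls on
which
\[
 h\|\partial_zf^d\|\le Ch(h^p+\eps+\eta)/\eta.
\]
Under \eqref{eq:tree-step}, this is small. The solution is then unique, and the Jacobian of the
stage equations is invertible there. The same argument applies to a step of size $-h$ from
$z_1$, so the symmetry of the Gauss method gives reversibility. Uniqueness in both directions
shows that the step commutes with \eqref{eq:gauge}, and that such a change fixes $z_0$ exactly
when it fixes $z_1$. The reflection argument of Theorem~\ref{thm:symplectic} then shows that
each rank is preserved.

Finally, the implicit function theorem extends the step to a neighborhood of $z_0$ in $\Z_d$. If
$F=-\ii\nabla H$, then $f^d$ is Hamiltonian by \eqref{eq:tree-adjoint}, so this extension
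preserves $\omega$. Applying \eqref{eq:liouville} at each edge shows that $\Pi^\T_0$ pulls $\omega$
back to $\omega$ along every smooth family of balanced representations of full rank. The pullback
computation in Theorem~\ref{thm:symplectic} completes the proof.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}
Robustness to small singular values is compatible with symplecticity at every
order and at fixed rank. Balanced factors give a constant symplectic form, and the
reconstruction \eqref{eq:reconstruction} gives a vector field whose estimates do
not involve the singular values. For matrices, every Runge--Kutta method then
retains its classical order. The Gauss methods are symplectic and time-reversible,
and they nearly conserve the energy over exponentially long times. For tree tensor
networks, the $s$-stage Gauss method is symplectic and robust of order $s+1$.

The full order $2s$ and the long-time energy estimate are proved here only for
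matrices, and our constants for networks may grow exponentially with the number of
edges. The analysis assumes a smooth, nonstiff field and exactly solved stage
equations. Extensions in these directions and a numerical comparison with
projector splitting remain to be carried out.

\end{document}
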